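# A Superpolynomial Gap Between Abelian and Homomorphic Secret Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khazaei recently separated the Abelian and homomorphic entropy cones, and asked whether homomorphic secret-sharing schemes can outperform mixed-linear ones for a fixed access structure. We show that they can outperform all Abelian schemes, and by a superpolynomial factor. We construct access structures on $N$ participants that have a perfect homomorphic scheme with a one-bit secret and shares of $N^{o(1)}$ bits, while every Abelian scheme, for a secret of any size, has average information ratio at least
$$N^{(\log N)^{1/3-o(1)}}.$$
Homomorphic shares of constant size already give gaps of arbitrarily large polynomial degree. Conversely, a homomorphic scheme of total size $L$ and nilpotency class $c$ can be replaced by an Abelian scheme of total size $L^{O(c)}$. The construction uses a Tucker-type lemma for $\mathbb Z/4$ whose obstruction is visible in $K$-theory but not in homology.

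**Index Terms:** secret sharing, information ratio, Abelian random variables, homomorphic random variables, entropy cone, rank method, nilpotent group.

## I. Introduction

A secret-sharing scheme on $N$ participants is a tuple of random variables $(X_0,X_1,\ldots,X_N)$, where $X_0$ is a nonconstant secret and $X_i$ is the share of participant $i$. It is a *perfect* scheme for an access structure if
$$H(X_0\mid X_A)=0\ \text{ for authorized }A,\qquad I(X_0;X_B)=0\ \text{ for unauthorized }B.$$
Its *average information ratio* is $\frac1N\sum_{i=1}^N H(X_i)/H(X_0)$. Logarithms are binary, and the set of all participants is assumed to be authorized.

In the group model of Chan and Yeung [2], one chooses a finite group $G$ and subgroups $G_0,\ldots,G_N$, and $X_i$ is the coset of $G_i$ containing a uniform element of $G$. We consider three classes of such schemes.

- A *mixed-linear* scheme is an independent product of linear schemes, whose fields may differ [3].
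- An *Abelian* scheme is one in which $G$ is Abelian.
- A *homomorphic* scheme is one in which every $G_i$ is normal. Equivalently, multiplying two sharings participant by participant gives a sharing of the product of the secrets [4].

Each class is contained in the next. Khazaei [1] proved that the last two have different entropy cones on sixteen variables. That result distinguishes entropy vectors, but it gives no access structure for which the larger class is cheaper. The operational question is posed in [1] with mixed-linear schemes as the competitor. We answer it against the whole Abelian class.

**Theorem 1 (Main theorem).**

(a) *For infinitely many $N$, there is an access structure on $N$ participants with a perfect homomorphic scheme whose secret is one bit and whose shares have $N^{o(1)}$ bits, such that every perfect Abelian scheme for it has average information ratio at least $N^{(\log N)^{1/3-o(1)}}$.*

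(b) *For every $\alpha$ there is a constant $\ell$ with the following property. For infinitely many $N$, some access structure on $N$ participants has a perfect homomorphic scheme with a one-bit secret and shares of at most $\ell$ bits, while every perfect Abelian scheme for it has average information ratio at least $N^\alpha$.*

The ambient groups are $2$-groups. The lower bounds come from a linear inequality valid on the closed Abelian entropy cone, so they also apply to limits of imperfect schemes. To our knowledge, no advantage of homomorphic over Abelian schemes was previously known, even by a constant factor.

The next result shows that the nilpotency class must grow.

**Theorem 2.** *Suppose that an access structure has a perfect homomorphic scheme of total share size $L\ge2$ bits, and that all Sylow subgroups of the groups $G/G_i$, $i\ge1$, have class at most $c$, where $c\geq 1$. Then it has a perfect Abelian scheme of total share size $L^{O(c)}$ bits.*

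In particular, bounded homomorphic shares never give a superpolynomial gap, so part (b) is qualitatively best possible.

Earlier separations take place inside the Abelian class. Beimel and Weinreb [5] and Pitassi and Robere [6] separated linear schemes over different characteristics, and Jafari and Khazaei [3] separated mixed-linear from linear schemes. Our lower bound uses the rank method of Razborov and Gál [7], [8], in the lifted form of [6] and with the equality gadget of [9]. Khazaei [10] showed that this method bounds multilinear information ratios. We need a version for Abelian groups, and we must apply it to an access structure that homomorphic schemes realize cheaply.

Our starting point is a labeling problem. One cannot label a triangulated sphere of dimension $2k+1$ by $\pm1,\ldots,\pm k$ so that a quarter-turn negates the labels and no edge has opposite labels. This belongs to the theory of the level of projective spaces; see Stolz [11]. The obstruction is nonzero in $K$-theory. It vanishes in homology, and it does so already for three pairs of labels.

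Section III turns this vanishing into an integer-valued measure on labelings, under which no set of fewer than $2^{k/3}$ vertices sees a conflict. Such a measure is a Nullstellensatz design [12] over $\mathbb Z$. The idea that each homologically trivial factor doubles the order of an obstruction comes from Kuhn [13] and Podkorytov [14], [15]. We give a direct finite construction, using a multiscale counting argument in the style of Gács [16]. Lichter and Pago [17] obtained integer designs for non-Abelian coset problems by combining two primes. Our obstruction involves only the prime $2$.

Section IV builds the homomorphic scheme. By a theorem of Curtis [18], the $K$-theoretic obstruction survives in a nilpotent quotient of a free simplicial group. A finite quotient of that group supplies the shares. Theorem 2 is proved in the Appendix.

## II. Secret Sharing Induced by Groups

For a set $A$ of indices put $G_A=\bigcap_{i\in A}G_i$, so that $H(X_A)=\log|G:G_A|$. Suppose that $G_0$ is normal, and let $W_A$ be the image of $G_A$ in $G/G_0$. Then
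$$H(X_0\mid X_A)=\log|W_A|,\qquad I(X_0;X_A)=\log|G/G_0:W_A|.\tag{1}$$
If $G/G_0$ has prime order, one of these two quantities vanishes for every $A$. The scheme is then perfect, and $A$ is unauthorized exactly when $G_A\not\le G_0$.

As in [1], $\widetilde\Gamma^{\rm Abl}_{N+1}$ denotes the closed conic hull of the entropy vectors of Abelian tuples. A homogeneous linear inequality that holds for these tuples holds on the cone.

A *signed measure* on a finite set is an integer-valued function on it, and its *mass* is the sum of its values. Products, images and marginals are defined as for probability distributions. A signed measure is *supported* on a subset if it vanishes at every point outside that subset. Because of cancellation, a marginal can be supported on fewer configurations than the measure itself suggests.

## III. From a Labeling Problem to an Entropy Inequality

### A. The labeling problem

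Fix an even integer $s\ge6$ and put
$$k=3s,\qquad d=2k+1,\qquad R_j=5^{\,j-s-1}\quad(1\le j\le s).$$
Let $\mathbb S\subset\mathbb C^{k+1}=\mathbb R^{d+1}$ be the unit sphere of the real $\ell_1$-norm, that is, the boundary of the cross-polytope. Let $\Pi=\langle\tau\rangle\cong\mathbb Z/4$ act by multiplication by $\omega=\sqrt{-1}$. The action is isometric and $\tau^2v=-v$, so distinct points of an orbit are at distance at least $1$.

Subdivide $\mathbb S$ barycentrically $3s(d+1)$ times. The resulting $\Pi$-invariant triangulation $\mathcal T$ has $2^{O(s^3\log s)}$ simplices, each of diameter at most
$$2\bigl(d/(d+1)\bigr)^{3s(d+1)}\le 2e^{-3s}\le R_1 .$$
Order the vertices of each simplex by the dimensions of the faces of which they are barycenters in the last subdivision. This makes $\mathcal T$ a simplicial set with a free $\Pi$-action. Let $\mathcal F$ contain one $d$-simplex from each orbit.

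Let $V$ be the set of orbits of vertices, with the quotient metric. Suppose that $B\subseteq V$ is nonempty and has diameter at most $1/5$. Fix a lift of one point of $B$ and take the nearest lifts of the others. Since orbits are $1$-separated, this lifts $B$ isometrically. The preimage of $B$ is the disjoint union of the four translates of this lift, which we call its *sheets*. Two points of the preimage at distance at most $1/5$ lie in the same sheet.

Let $\Sigma=\{\pm1,\ldots,\pm k\}$, with $\tau$ acting by negation. A *labeling* of $T\subseteq V$ is an equivariant map from the preimage of $T$ to $\Sigma$. After choosing orbit representatives, we regard it as an element of $\Sigma^T$. A labeling of a subset of $T$ is a *partial labeling* of $T$. A labeling is *proper* if no edge of $\mathcal T$ receives two opposite labels.

We shall see in Section IV that $V$ has no proper labeling. The next three subsections show that signed measures can nevertheless imitate one.

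### B. Labeling a set of small diameter

**Lemma 3.** *For the nonempty sets $B\subseteq V$ of diameter at most $1/5$, there are signed measures $\lambda_B$ of mass one on labelings of $B$ by $\{\pm1,\pm2,\pm3\}$ such that:*

1. *$\lambda_B$ is supported on labelings in which no sheet contains opposite labels;*
2. *for $B'\subseteq B$, the marginal of $\lambda_B$ on $B'$ is $\lambda_{B'}$.*

*Proof.* Let $O$ be the simplicial set whose $j$-simplices are the sequences of $j+1$ elements of $\{\pm1,\pm2,\pm3\}$ with no two opposite entries. It has the homotopy type of the octahedron, so it is connected and $H_1(O)=0$. Let $E\Pi$ be the simplicial set of all sequences in $\Pi$. Write $C_*$ for normalized integral chains.

The complex $C_*(E\Pi)$ is a free resolution of $\mathbb Z$ over $\mathbb Z\Pi$. It therefore has an equivariant, augmentation-preserving chain map to the periodic resolution. The latter has one generator $e_j$ in each degree, with
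$$\partial e_j=(1-\tau)e_{j-1}\ \ (j\text{ odd}),\qquad \partial e_j=(1+\tau+\tau^2+\tau^3)e_{j-1}\ \ (j>0\text{ even}).$$
On $C_*(O)$ we have $\tau^2=1$. Choose a vertex $\kappa_0$ and chains $\kappa_1,\kappa_2$ with $\partial\kappa_1=(1-\tau)\kappa_0$ and $\partial\kappa_2=(1+\tau)\kappa_1$. Then
$$e_0\mapsto\kappa_0,\qquad e_1\mapsto\kappa_1,\qquad e_2\mapsto(1+\tau)\kappa_2,\qquad e_j\mapsto0\quad(j\ge3)$$
is a chain map. Indeed, on $C_*(O)$ we have $(1+\tau)^2=1+\tau+\tau^2+\tau^3$ and $(1-\tau)(1+\tau)=0$.

By the Dold–Kan correspondence [19], the composite $C_*(E\Pi)\to C_*(O)$ comes from an equivariant homomorphism of simplicial Abelian groups
$$\phi:\mathbb Z[E\Pi]\to\mathbb Z[O].$$
It preserves mass in degree zero. Since face maps preserve mass, it does so in every degree.

Order $V$ linearly and fix an equivariant map $g$ from the vertices of $\mathcal T$ to $\Pi$. List a sheet of $B$ as $v_0,\ldots,v_j$, in the order of $V$. Read $\phi(g(v_0),\ldots,g(v_j))$ as a signed measure on labelings of this sheet, and extend these labelings equivariantly. This defines $\lambda_B$. It does not depend on the sheet, because $\phi$ is equivariant. Property 1 is the definition of $O$. Property 2 holds because $\phi$ commutes with face maps. ∎

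### C. One round of labeling

An *$R$-component* of $T\subseteq V$ is a connected component of the graph on $T$ that joins points at distance at most $R$.

**Lemma 4.** *Let $R_1\le R\le1/5$. There is a signed measure $\mu_R$ of mass one, supported on proper partial labelings of $V$ by $\{\pm1,\pm2,\pm3\}$, with the following property. If $C$ is an $R$-component of a set $T$ and $C$ has diameter at most $R$, then the marginal of $\mu_R$ on $T$ is supported on partial labelings that are defined on all of $C$.*

*Proof.* Let $\beta$ be a partial labeling. If every $R$-component $C$ of its domain has diameter at most $R$, put
$$\widehat\mu(\beta)=\prod_C\lambda_C(\beta|_C).$$
Otherwise put $\widehat\mu(\beta)=0$. By Möbius inversion, there is a unique signed measure $\mu_R$ for which the set of extensions of each $\beta$ has measure $\widehat\mu(\beta)$. Taking $\beta$ empty shows that its mass is one.

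Suppose that $\beta$ gives opposite labels to the ends of an edge. Their orbits lie in one $R$-component. Either this component has diameter greater than $R$, or the edge lies in one of its sheets. In both cases $\widehat\mu(\beta)=0$. The same applies to every extension of $\beta$, so $\mu_R(\beta)=0$.

Now let $C$ and $T$ be as in the statement, and let the domain of $\beta$ lie in $T$. Its intersection $C'$ with $C$ is either empty or a single $R$-component of that domain. Hence, with $\lambda_\varnothing=1$,
$$\widehat\mu(\beta)=\lambda_{C'}(\beta|_{C'})\,\widehat\mu(\beta|_{T\setminus C}).$$
By Lemma 3, the first factor is the $\lambda_C$-measure of the extensions of $\beta|_{C'}$. Uniqueness in Möbius inversion now shows that the marginal of $\mu_R$ on $T$ is the product of $\lambda_C$ and the marginal on $T\setminus C$. The measure $\lambda_C$ labels all of $C$. ∎

### D. Accumulating the rounds

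**Proposition 5.** *There is a signed measure $\mu$ of mass one on $\Sigma^V$ whose marginal on every set of fewer than $2^s$ points is supported on proper labelings.*

*Proof.* Divide $\Sigma$ into $s$ blocks, each consisting of three opposite pairs. Take partial labelings $z^1,\ldots,z^s$ under the product of $\mu_{R_1},\ldots,\mu_{R_s}$, with $z^j$ using the $j$th block. Let $z(v)=z^j(v)$ for the least $j$ at which this is defined. Labels from different blocks are never opposite, so $z$ is a proper partial labeling.

Let $|T|<2^s$, and let $\beta$ be a partial labeling of $T$ such that the event $z|_T=\beta$ has nonzero measure. We claim that $\beta$ is defined on all of $T$.

Let $T_j$ consist of the points of $T$ to which $\beta$ does not give a label from the first $j$ blocks, so that $T_0=T$. The event $z|_T=\beta$ says that, for every $j$, the restriction of $z^j$ to $T_{j-1}$ is the part of $\beta$ in block $j$. Its measure is thus a product of $s$ marginals, none of which is zero. By Lemma 4, every $v\in T_j$ lies in an $R_j$-component of $T_{j-1}$ of diameter greater than $R_j$.

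It follows that there are $v',v''\in T_{j-1}$, both within $2R_j$ of $v$, at mutual distance greater than $R_j$. To see this, consider the points of $T_{j-1}$ within $R_j$ of $v$. If they form a set of diameter greater than $R_j$, choose $v',v''$ among them. Otherwise they do not exhaust the component, and we take $v'=v$ and a point $v''$ two steps from $v$.

Put $\rho_j=2(R_1+\cdots+R_j)$ and $\rho_0=0$. We show by induction that every $v\in T_j$ has at least $2^j$ points of $T$ within distance $\rho_j$. This is clear for $j=0$. For the inductive step,
$$2\rho_{j-1}=R_j-R_1<R_j,$$
so the balls of radius $\rho_{j-1}$ about $v'$ and $v''$ are disjoint. Each contains at least $2^{j-1}$ points of $T$, and both lie within $\rho_j$ of $v$.

Since $|T|<2^s$, the set $T_s$ is empty, which proves the claim. Finally, fill every undefined place of $z$ with a fixed label, and let $\mu$ be the resulting signed measure. By the claim, this does not change the marginals on sets of fewer than $2^s$ points. ∎

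### E. The participants

Put $b=\lceil\log 2k\rceil$ and fix a surjection $\{0,1\}^b\to\Sigma$. With $J=V\times[b]$, every $u\in\{0,1\}^J$ then decodes to a labeling $z_u$ of $V$. For $\sigma\in\mathcal F$, let $J_\sigma\subseteq J$ consist of the positions belonging to the vertices of $\sigma$. Put
$$n=|J|,\qquad w=|J_\sigma|=(d+1)b,\qquad t=2^s-d-1>0.$$

Choose one codeword for each label, and use it to regard $\mu$ as a signed measure on $\{0,1\}^J$. Proposition 5 gives
$$\mu\{u:\ u|_{J_\sigma}=a,\ u|_T=0\}=0\tag{2}$$
whenever $a$ decodes to a labeling of $\sigma$ with two opposite labels and $T\subseteq J\setminus J_\sigma$ has fewer than $t$ elements.

Fix an integer $m\ge2n$. The participants are the pairs $i=(\sigma,\xi)$ with $\sigma\in\mathcal F$ and $\xi\in[m]^{J_\sigma}$. Their number is
$$N=|\mathcal F|\,m^w.$$
For $x,y\in[m]^J$, let $u(x,y)_j$ be $1$ if $x_j=y_j$ and $0$ otherwise. The sequence of labels that $z_{u(x,y)}$ gives to $\sigma$ depends only on $y$ and on $\xi=x|_{J_\sigma}$. Denote it by $z_i(y)\in\Sigma^{d+1}$, where $i=(\sigma,\xi)$. Define the coalitions
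$$A_x=\{(\sigma,x|_{J_\sigma}):\sigma\in\mathcal F\},\qquad B_y=\{i:\ z_i(y)\text{ has no two opposite entries}\}.$$

### F. The Abelian inequality

**Theorem 6.** *Every Abelian tuple $(X_0,\ldots,X_N)$, and hence every vector in $\widetilde\Gamma^{\rm Abl}_{N+1}$, satisfies*
$$\frac1N\sum_{i=1}^NH(X_i)\ \ge\ \frac{(m/n)^t}{2|\mathcal F|}\Bigl(H(X_0)-\sum_xH(X_0\mid X_{A_x})-\sum_yI(X_0;X_{B_y})\Bigr).\tag{3}$$

We first construct the matrix used in the proof. Its rows and columns are indexed by $[m]^J$, and
$$M(x,y)=(-1)^{|\{j:\,x_j\ne y_j\}|}\,\mu\bigl(u(x,y)\bigr).$$
Let $M_i$ be obtained from $M$ by keeping the entries with $i\in A_x\setminus B_y$ and replacing all others by zero.

**Lemma 7.** *For every finite Abelian group $W$, the image of $M$ acting on $W^{[m]^J}$ has order at least $|W|^{(m-1)^n}$. Every $M_i$ has rational rank at most $n^tm^{n-w-t}$.*

*Proof.* Let $U$ be the all-ones $m\times m$ matrix. For $T\subseteq J$, let $U_T$ be the tensor product with factor $U$ in the positions of $T$ and the identity elsewhere. Then
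$$M=\sum_u\mu(u)\bigotimes_{j\in J}\bigl(I-(1-u_j)U\bigr)=\sum_{T\subseteq J}(-1)^{|T|}\,\mu\{u|_T=0\}\,U_T.\tag{4}$$
The term $T=\varnothing$ is the identity. The kernel of $U$ is a direct summand of $\mathbb Z^m$ of rank $m-1$, and every other term vanishes on $(\ker U)^{\otimes J}\otimes W$. This proves the first assertion.

Let $i=(\sigma,\xi)$ and $J'=J\setminus J_\sigma$. The nonzero rows of $M_i$ satisfy $x|_{J_\sigma}=\xi$, so we index them by $[m]^{J'}$. Consider a column $y$ with $i\notin B_y$. On these rows, $a=u(x,y)|_{J_\sigma}$ is fixed and decodes to a labeling with two opposite labels. Applying the expansion (4) on $J'$ shows that this column is, up to sign, a column of
$$\sum_{T\subseteq J'}(-1)^{|T|}\,\mu\{u|_{J_\sigma}=a,\ u|_T=0\}\,U_T.$$
By (2), only terms with $|T|\ge t$ remain. The column is therefore a sum of vectors, each of which is independent of some $t$ coordinates of $x|_{J'}$. There are at most $n^t$ choices for those coordinates, and each choice gives a space of dimension $m^{n-w-t}$. ∎

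*Proof of Theorem 6.* Let $G$ be the ambient Abelian group. With the notation of (1), put
$$W'=\bigcap_yW_{B_y},\qquad W''=\sum_xW_{A_x}.$$
Let $\varphi:G\to(G/G_0)/W''$ be the natural map, and let $W$ be the image of $W'$ in its target. By (1), $\log|W|$ is at least the expression in parentheses in (3). Moreover,
$$\varphi(G_{A_x})=0,\qquad \varphi(G_{B_y})\supseteq W\qquad\text{for all }x,y.$$

Embed the target of $\varphi$ in a divisible group $\mathbb D$, and write $p_i:G\to G/G_i$ for the quotient maps. The map $\varphi$ factors through the image of $G$ in $\bigoplus_{i\in A_x}G/G_i$. By divisibility, it extends to that direct sum. Thus
$$\varphi=\sum_i a_{x,i}\,p_i,\qquad a_{x,i}:G/G_i\to\mathbb D,$$
with $a_{x,i}=0$ for $i\notin A_x$.

Choose a surjection $\iota:P\to W$ with $P$ free Abelian. Lift it to $b_y:P\to G_{B_y}$, so that $\varphi b_y=\iota$, and put $b_{y,i}=p_ib_y$. Then $b_{y,i}=0$ for $i\in B_y$. Consequently, for all $x,y$,
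$$M(x,y)\,\iota=\sum_iM_i(x,y)\,a_{x,i}b_{y,i}.\tag{5}$$

Regard (5) as an identity of block maps $P^{[m]^J}\to\mathbb D^{[m]^J}$. The image of the left side has order at least $|W|^{(m-1)^n}$, by Lemma 7. An integer matrix of rank $r$ factors through $\mathbb Z^r$. Hence the $i$th map on the right factors through $(G/G_i)^{\operatorname{rank}M_i}$. Comparing orders gives
$$(m-1)^n\log|W|\le n^tm^{n-w-t}\sum_iH(X_i).$$
Since $m\ge2n$, we have $(m-1)^n\ge m^n/2$. Substituting $N=|\mathcal F|m^w$ gives (3). ∎

## IV. A Homomorphic Scheme Violating the Inequality

### A. The group

Let $E$ be the simplicial set with $E_j=\Sigma^{j+1}$. Let $Y\subset E$ consist of the sequences with no two opposite entries. Then $E$ is contractible, and $Y$ has the homotopy type of the boundary of the $k$-dimensional cross-polytope. Hence $|E/Y|\simeq S^k$. A labeling $z$ of $V$ defines an equivariant simplicial map $z:\mathcal T\to E$.

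Let $F$ be Milnor's free simplicial group on the pointed simplicial set $E/Y$. Thus $F_j$ is free on $E_j\setminus Y_j$, and the natural map $\eta:E\to F$ sends $Y$ to the identity. The group $\Pi$ acts on $F$ by automorphisms. We use two theorems.

- **Milnor** (see [19, Ch. V]). The free simplicial group on a pointed simplicial set $Z$ has the homotopy type of the loop space of the suspension of $|Z|$.
- **Curtis** [18]. If a free simplicial group is $j$-connected, with $j\ge0$, then the $r$th term $\gamma_r$ of its lower central series is $(j+\lceil\log r\rceil)$-connected.

Put
$$c=2^{k+2},\qquad q=2^{k/2+1},\qquad Q=F/\gamma_{c+1}F,\qquad K=Q/Q^{q^c},$$
where $Q^{q^c}$ is the subgroup generated, in each degree, by the $q^c$th powers. By Milnor's theorem $F$ is $(k-1)$-connected. By Curtis's theorem,
$$\gamma_{c+1}F\ \text{ is $d$-connected.}\tag{6}$$

The shares will lie in the finite $2$-group $K_d$. It has at most $g=(2k)^{d+1}$ generators, class at most $c$, and exponent dividing $q^c$. Its $j$th lower central quotient has at most $g^j$ generators. Hence $\ell:=\log|K_d|\le2g^c\,c\log q$, and
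$$\log\ell=O(8^s\,s\log s).\tag{7}$$

We also need the following lemma of Mal'cev.

**Lemma 8.** *In a nilpotent group of class at most $c$, every product of $q^c$th powers is a $q$th power.*

*Proof.* We use induction on $c$; the case $c=1$ is clear. Let $f=x_1^{q^c}\cdots x_r^{q^c}$ and $\Lambda=\langle x_1^q,\ldots,x_r^q\rangle$. Induction in $\Lambda/\gamma_c\Lambda$ gives $f=a^qe$ with $e\in\gamma_c\Lambda$. The subgroup $\gamma_c\Lambda$ is generated by the elements
$$[x_{j_1}^q,\ldots,x_{j_c}^q]=[x_{j_1},\ldots,x_{j_c}]^{q^c}.$$
Hence $e=e_0^q$ with $e_0$ central, and $f=(ae_0)^q$. ∎

### B. An invariant from $K$-theory

Let $\mathcal M$ be the group of equivariant simplicial maps $\mathcal T\to F$, under pointwise multiplication. Let $\mathcal Z$ be the additive group of $\mathbb Z[\omega]/(1-\omega)^{k+1}$. Since $2=\omega(1-\omega)^2$, the element $2^{k/2}$ has order two in $\mathcal Z$, and $q\mathcal Z=0$.

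**Lemma 9.** *There is a homomorphism $\chi:\mathcal M\to\mathcal Z$, invariant under equivariant homotopy, such that $\chi(\eta z)=2^{k/2}$ for every labeling $z$ of $V$.*

*Proof.* Let $\mathcal L$ be the complex line bundle on the lens space $\mathbb S/\Pi$ associated with the character $\tau\mapsto\omega$. The $K$-theory of this space is [20, §2.7]
$$KU^0(\mathbb S/\Pi)=\mathbb Z[\mathcal L]\big/\bigl(\mathcal L^4-1,\ (1-\mathcal L)^{k+1}\bigr).$$
The substitution $\mathcal L\mapsto\omega$ maps it to $\mathcal Z$ and sends $(1-\mathcal L^2)^{k/2}$ to $2^{k/2}$. It therefore suffices to construct a homotopy-invariant homomorphism to $KU^0(\mathbb S/\Pi)$ that takes the value $(1-\mathcal L^2)^{k/2}$ on every $\eta z$.

Let $\tau$ act by $-1$ on $\mathbb R^k=\mathbb C^{k/2}$, and let $\mathcal H=\bigwedge\mathbb C^{k/2}$. Then $\tau$ acts on $\mathcal H$ by the parity operator $\epsilon$. For $v\in\mathbb C^{k/2}$, let $\operatorname{cl}(v)$ be exterior multiplication by $v$ plus its adjoint. This self-adjoint operator anticommutes with $\epsilon$, and its square is $\|v\|_2^2$.

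For $v$ in the unit $\ell_1$-ball $\mathbb B\subset\mathbb R^k$, consider
$$(1-\|v\|_1)\operatorname{cl}(v)+(1-2\|v\|_1)\,\epsilon .$$
Its square is a positive scalar, so the projection $P(v)$ onto its positive eigenspace depends continuously and equivariantly on $v$. At the origin, $P$ projects onto the even part of $\mathcal H$. On $\partial\mathbb B$, it equals the projection $P_-$ onto the odd part.

Let $\Omega$ be the group of based loops in the unitary group of $\mathcal H$, with $\Pi$ acting by conjugation. A projection $P$ defines the loop $\theta_P(\zeta)=\zeta P+1-P$, where $|\zeta|=1$. The map $v\mapsto\theta_{P(v)}\theta_{P_-}^{-1}$ is an equivariant map $\mathbb B\to\Omega$ that sends $\partial\mathbb B$ to the identity.

Map $|E|$ to $\mathbb B$ affinely on simplices, sending the label $\pm j$ to $\pm$ the $j$th basis vector. This takes $|Y|$ into $\partial\mathbb B$. The composite gives a pointed equivariant map from $E/Y$ to the singular simplicial group of $\Omega$, and this extends to an equivariant homomorphism on $F$. Each element of $\mathcal M$ thus gives an equivariant map $\mathbb S\to\Omega$, compatibly with products and homotopies.

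Such a map is a based loop of automorphisms of the bundle $\mathbb S\times_\Pi\mathcal H$. Clutching and Bott periodicity [20, Ch. II] assign to it a class in $KU^0(\mathbb S/\Pi)$. This assignment is homotopy invariant, takes products to sums, and takes $\theta_P$ to the class of the image bundle of $P$.

For a labeling $z$, the associated map $\mathbb S\to\mathbb B$ is equivariantly homotopic to the origin, by the linear homotopy. Hence the class of $\eta z$ is the even part of $\mathcal H$ minus the odd part. This is $(1-\mathcal L^2)^{k/2}$. ∎

A proper labeling of $V$ would have $\eta z=1$, so Lemma 9 shows that none exists. We need a stronger statement, which involves only the finite group.

**Proposition 10.** *Let $z_1,\ldots,z_\nu$ be labelings of $V$. Suppose that $\eta(z_1|_\sigma)\cdots\eta(z_\nu|_\sigma)$ is trivial in $K_d$ for every $\sigma\in\mathcal F$. Then $\nu$ is even.*

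*Proof.* Put $f=(\eta z_1)\cdots(\eta z_\nu)\in\mathcal M$. Every simplex of $\mathcal T$ is obtained from $\mathcal F$ by translations, faces and degeneracies, so $f$ is trivial in $K$. By Lemma 8, each of its values in $Q$ is a $q$th power.

Each $Q_j$ is a free nilpotent group. It is torsion-free, so roots in it are unique. By uniqueness, the $q$th roots of the values of $f$ form an equivariant simplicial map $\bar a:\mathcal T\to Q$.

The surjection $F\to Q$ is a Kan fibration, and its fiber is $d$-connected by (6). The complex $\mathcal T$ is built from free orbits of simplices of dimension at most $d$. Lifting one orbit at a time, we obtain $a\in\mathcal M$ over $\bar a$.

The map $fa^{-q}$ takes values in $\gamma_{c+1}F$. By (6) and the same induction over orbits, it is equivariantly homotopic to the constant map $1$. Lemma 9 now gives
$$\nu\,2^{k/2}=\chi(f)=q\,\chi(a)=0\quad\text{in }\mathcal Z.$$
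Hence $\nu$ is even. ∎

### C. The normal subgroups

For $y\in[m]^J$, define
$$g_y=\Bigl(1,\ \bigl(\eta(z_i(y))\bigr)_{i\in[N]}\Bigr)\in\mathbb Z/2\times K_d^{\,N},$$
where the first coordinate is the nonzero element of $\mathbb Z/2$. Let $G$ be the group generated by these elements. Let $G_0,G_1,\ldots,G_N$ be the kernels of its coordinate projections.

These subgroups are normal, and $|G:G_0|=2$. By Section II they define a perfect homomorphic scheme with a one-bit secret and shares of at most $\ell$ bits. Denote its access structure by $\mathcal A_{s,m}$.

**Proposition 11.** *In $\mathcal A_{s,m}$, every $A_x$ is authorized and every $B_y$ is unauthorized.*

*Proof.* If $i\in B_y$, then $z_i(y)\in Y_d$ and $\eta(z_i(y))=1$. Thus $g_y\in G_{B_y}\setminus G_0$, and $B_y$ is unauthorized.

Since $G$ is finite, any element of $G_{A_x}$ can be written as $g_{y_1}\cdots g_{y_\nu}$. Its coordinates in $A_x$ are trivial. This says precisely that the labelings $z_{u(x,y_1)},\ldots,z_{u(x,y_\nu)}$ satisfy the hypothesis of Proposition 10. Hence $\nu$ is even, and the element lies in $G_0$. ∎

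### D. The size of the violation

For every perfect scheme realizing $\mathcal A_{s,m}$, the two error sums in (3) vanish by Proposition 11. Every perfect Abelian scheme for it therefore has average information ratio at least
$$\frac{(m/n)^t}{2|\mathcal F|}.\tag{8}$$
Recall that
$$N=|\mathcal F|m^w,\qquad t=2^s-6s-2,\qquad w=\Theta(s\log s),\qquad \log n,\ \log|\mathcal F|=O(s^3\log s).$$

For part (b), fix $s$ with $t/w>\alpha$ and let $m\to\infty$. The bound $\ell$ on the homomorphic shares does not depend on $m$, while (8) is $\Omega(N^{t/w})$.

For part (a), take $m=2^{s8^s}$ and let $s\to\infty$. Then $\log N=(1+o(1))\,ws8^s$. By (7), $\log\ell=O((\log N)/s)$, so $\ell=N^{o(1)}$. The bound (8) is
$$m^{(1-o(1))t}=N^{(1-o(1))\,2^s/w}.$$
Since $\log\log N=3s+O(\log s)$, we have $2^s/w=(\log N)^{1/3-o(1)}$. This proves Theorem 1. ∎

## V. Conclusion

Homomorphic secret sharing is superpolynomially more efficient than Abelian secret sharing, and hence than mixed-linear secret sharing. The gap is governed by nilpotency class. With $s$ fixed, our schemes have class at most $c=4\cdot8^s$ and force Abelian size $L^{c^{1/3-o(1)}}$. By Theorem 2, size $L^{O(c)}$ always suffices.

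There is also a consequence for lower-bound methods. Homomorphic tuples admit arbitrarily many successive common-information extensions [1], [21]. For the structures of Theorem 1(a), Shannon inequalities combined with such extensions cannot prove a lower bound above $N^{o(1)}$. The true Abelian information ratio is superpolynomial.

We have not determined whether the gap can be exponential. The limitation of our construction is the size of $K_d$. With $m=2n$, the bound (8) is already $2^{\Omega(2^s)}$ on only $2^{s^{O(1)}}$ participants. A replacement for $K_d$ satisfying Proposition 10, with elements of $2^{s^{O(1)}}$ bits, would therefore give a gap far beyond quasipolynomial. We do not know whether such a group exists. The analogous question for network coding is not addressed here.

## Appendix: Abelian Simulation in Bounded Class

We prove Theorem 2.

### A. Reduction to a $p$-group

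Choose a subgroup of prime order $p$ in $G/G_0$. Replace $G$ by the preimage of this subgroup, and then by a Sylow $p$-subgroup of that preimage. Intersect each $G_i$ with the new group.

The access structure is unchanged. Indeed, a Sylow subgroup meets every normal subgroup in a Sylow subgroup of it, so each unauthorized $G_B$ still maps onto $\mathbb Z/p$. The secret is now a homomorphism $\varsigma:G\to\mathbb Z/p$, with $p\le2^L$, and every $G/G_i$ has class at most $c$. We discard participants whose shares are trivial.

### B. Polynomial coordinates

Map a free nilpotent group $\Phi_i$ of class $c$, on at most $\log|G/G_i|$ generators, onto $G/G_i$. Lift each element of $G/G_i$ to a positive word of length less than $2^L$, using the empty word for the identity. Each $g\in G$ thereby has a lift $\hat g\in\prod_i\Phi_i$.

Introduce one variable for each generator. Variables of different participants commute, those of the same participant do not, and monomials of degree greater than $c$ are set to zero. The Magnus expansion sends each generator to $1$ plus its variable. Let $v(g)\in\mathbb Z^r$ list the nonconstant coefficients in the expansion of $\hat g$. Here $r\le(L+1)^c$, and every coefficient lies between $0$ and $2^{Lc}$. For a coalition $A$, let $v_A(g)$ list the coefficients of the monomials that use only variables of $A$.

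**Lemma 12.** *If $A$ is authorized, then $v_A(g)\mapsto\varsigma(g)$ extends to a homomorphism from the lattice $\Lambda_A$ generated by the vectors $v_A(g)$ to $\mathbb Z/p$.*

*Proof.* Let $\Phi_A=\prod_{i\in A}\Phi_i$, and let $\Psi\le\Phi_A$ be the preimage of the image of $G$ in $\prod_{i\in A}G/G_i$. Since $A$ is authorized, $\varsigma$ induces a homomorphism on $\Psi$.

By the Magnus–Witt theorem [22, Ch. 5], the degree-$j$ term of the expansion identifies $\gamma_j\Phi_A/\gamma_{j+1}\Phi_A$, for $j\le c$, with the degree-$j$ part of the direct sum of the participants' free Lie rings. Choose $\psi_1,\ldots,\psi_e\in\Psi$ lifting bases of the free Abelian groups
$$(\Psi\cap\gamma_j\Phi_A)/(\Psi\cap\gamma_{j+1}\Phi_A),$$
in increasing order of $j$. Give each $\psi_l$ the corresponding weight $j$.

Every $\psi\in\Psi$ is uniquely of the form $\psi_1^{t_1}\cdots\psi_e^{t_e}$. Its expansion is
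$$\sum_{a}\binom{t_1}{a_1}\cdots\binom{t_e}{a_e}(\psi_1-1)^{a_1}\cdots(\psi_e-1)^{a_e},$$
where the sum runs over products of total weight at most $c$. By the Poincaré–Birkhoff–Witt theorem, these products have linearly independent leading terms. Thus each $t_l$ is a rational linear function of the nonconstant coefficients of the expansion of $\psi$, and it is integer-valued on $\Lambda_A$. Since $\varsigma(\psi)=\sum_l t_l\,\varsigma(\psi_l)$, the lemma follows. ∎

### C. The Abelian scheme

Let $p^a$ be the least power of $p$ exceeding $r!\,2^{Lcr}$. Take as ambient group the subgroup of $\mathbb Z/p\oplus(\mathbb Z/p^a)^r$ generated by the vectors $(\varsigma(g),v(g))$. The secret is the first coordinate. Participant $i$ receives the coordinates of all monomials containing one of its variables. The total share size is at most $Lr\log p^a=L^{O(c)}$.

If $B$ is unauthorized, choose $g\in G_B$ with $\varsigma(g)\ne0$. The components of $\hat g$ in $B$ are trivial, so the shares of $B$ vanish on $(\varsigma(g),v(g))$. By Section II, $B$ is unauthorized in the new scheme.

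Let $A$ be authorized. Its members hold all coordinates of $v_A$. Let $\delta$ be the order of the torsion subgroup of the quotient of the ambient integer lattice by $\Lambda_A$. It divides a nonzero minor of the generating vectors, so $\delta\le r!\,2^{Lcr}<p^a$. Write $\delta=p^{a'}\delta'$ with $p\nmid\delta'$; then $a'<a$.

Suppose that $v\in\Lambda_A$ equals $p^av'$ for an integer vector $v'$. Then $\delta v'\in\Lambda_A$, and
$$\delta'v=p^{a-a'}(\delta v')\in p\Lambda_A.$$
The homomorphism of Lemma 12 therefore vanishes on $v$. Hence the secret is zero whenever the shares of $A$ are zero, and $A$ is authorized. This proves Theorem 2. ∎
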